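\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathrm{C}}
\newcommand{\fk}{\mathrm{FK}}
\newcommand{\ber}[1]{\mathrm{Ber}_{#1}}
\newcommand{\domi}{\preccurlyeq}
\newcommand{\Z}{\mathbb Z}

\title[The double random current is not monotone]{The double random current is not monotone:\\ sharp sprinkling thresholds for sums of currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The two-point connection probabilities of the double random current increase with the inverse temperature $\beta$, and Klausen conjectured that the whole measure does. We disprove this. The conjecture fails at every $\beta$ on some planar graph with constant couplings, and it fails on a finite subgraph of $\Z^2$. Positive association fails too, including for the infinite-volume measure on $\Z^d$, $d\ge5$, at high temperature.

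We also find exactly how much independent sprinkling restores monotonicity. For the sum of $k$ currents, the threshold density is $1-e^{-\beta}\cosh^{k-1}\beta$. In particular, a sum of three or more currents is monotone on every graph at low temperature.
\end{abstract}

\maketitle

\section{Introduction}

Random currents turn Ising correlations into connection probabilities. Let $G=(V,E)$ be a finite graph with couplings $J\in(0,\infty)^E$. A \emph{current} is a function $\mathbf n:E\to\{0,1,2,\dots\}$. Its set of \emph{sources} $\partial\mathbf n$ consists of the vertices $v$ for which $\sum_{e\ni v}\mathbf n_e$ is odd. The (sourceless) random current has law
\[
\mathbf P_J(\mathbf n)\propto \mathbf 1_{\partial\mathbf n=\emptyset}\prod_{e\in E}\frac{J_e^{\mathbf n_e}}{\mathbf n_e!}.
\]
Take $k$ independent random currents and call an edge open if one of them is nonzero on it. We write $\C^k_J$ for the law of the set of open edges, and $\C^k_\beta$ when $J\equiv\beta$. The measure $\C^2_J$ is the \emph{double random current}.

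The switching lemma \cite{GHS,Aiz} gives $\C^2_J(u\leftrightarrow v)=\langle\sigma_u\sigma_v\rangle_J^2$, which increases with $J$ by Griffiths' inequality. It is natural to hope that every increasing event does the same, as for FK percolation. Klausen \cite{Kla} showed that this is false for the loop $O(1)$ model and for the single current, and he conjectured that the double current is stochastically increasing in $\beta$. The measure has been central to the study of the Ising model, from the continuity of the magnetization \cite{ADS} to the recent work on its own supercritical geometry \cite{HK,GPPS}. To our knowledge the conjecture has remained open. We also know of no published counterexample to positive association of $\C^2_\beta$, although this property is not generally expected to hold.

Our approach comes from Cahen and Sep\'ulveda \cite{CS}. They study the Ising energy field, which is not monotone, and find the exact independent thinning after which it becomes monotone. We ask the corresponding question for currents, with sprinkling in place of thinning. The conjecture says that the double current needs no sprinkling at all. We compute the amount it needs and find that it is positive at every temperature.

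Throughout, $\mu\cup\nu$ is the law of the union of independent samples of $\mu$ and $\nu$, the measure $\ber r$ is Bernoulli percolation, and $\domi$ denotes stochastic domination. Subgraphs of $\Z^2$ need not be induced.

\subsection{Counterexamples for the double current}

All couplings in the next two theorems are constant.

\begin{theorem}[The double current is neither monotone nor positively associated]\label{t.double}\
\begin{enumerate}[(i)]
\item For every $\beta>0$, there are a finite simple planar graph and an increasing event $A$ such that $b\mapsto\C^2_b(A)$ has a negative derivative at $b=\beta$.
\item There is a finite subgraph of $\Z^2$ on which $\C^2_\beta$ is not stochastically increasing in $\beta$.
\item For every $\beta>0$, there is a finite subgraph of $\Z^2$ on which $\C^2_\beta$ is not positively associated.
\end{enumerate}
\end{theorem}

Negative correlations also occur on the full lattice. The double current on $\Z^d$ is the weak limit of the double currents on growing boxes, see \cite{ADS}.

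\begin{theorem}[Negative correlations on $\Z^d$]\label{t.lattice}
For every $d\ge5$ there is $\beta_0>0$ such that the double random current on $\Z^d$ is not positively associated for any $\beta\in(0,\beta_0)$.
\end{theorem}

\subsection{The sprinkling threshold}

For $k\ge1$ and $\beta>0$, set
\[
r_k(\beta):=1-e^{-\beta}\cosh^{k-1}\beta .
\]
For example, $r_1(\beta)=1-e^{-\beta}$ and $r_2(\beta)=\frac12(1-e^{-2\beta})$.

\begin{theorem}[Threshold for monotonicity]\label{t.threshold}
Let $k\ge1$.
\begin{enumerate}[(i)]
\item On any finite graph, if $J\le J'$ and $r\in[0,1]^E$ satisfies $r_e\ge r_k(J'_e)$ for every edge $e$, then
\[
\C^k_J\cup\ber r\domi\C^k_{J'}\cup\ber r .
\]
\item Let $\beta>0$ and $0\le r<r_k(\beta)$. There are a finite simple planar graph and an increasing event $A$ such that $b\mapsto(\C^k_b\cup\ber r)(A)$ has a negative derivative at $b=\beta$. There is also a finite simple planar graph on which $\C^k_\beta\cup\ber r$ is not positively associated.
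\end{enumerate}
\end{theorem}

Since $r_2(\beta)>0$, Theorem \ref{t.double}(i) is the case $k=2$, $r=0$ of part (ii). For $k\ge3$, on the other hand, the threshold can be negative.

\begin{corollary}[Which sums of currents are monotone]\label{c.which}
Fix $k\ge1$ and $\beta>0$. The domination $\C^k_b\domi\C^k_\beta$ holds for all $b\le\beta$ and all finite graphs if and only if $k\ge3$ and $\beta\ge\beta_k$. Here $\beta_k$ is the positive solution of $\cosh^{k-1}\beta=e^\beta$.
\end{corollary}

\begin{proof}
By Theorem \ref{t.threshold} with $r=0$, the domination holds if and only if $(k-1)\log\cosh\beta-\beta\ge0$. This convex function of $\beta$ vanishes at $0$ and has slope $-1$ there. It is negative on $(0,\infty)$ for $k\le2$, and tends to $+\infty$ for $k\ge3$.
\end{proof}

One has $\beta_3\approx1.22$, and $\beta_k\sim2/k$ as $k\to\infty$. Stochastic domination survives weak limits, so the triple current on $\Z^d$ is increasing in $\beta$ on $[\beta_3,\infty)$.

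\begin{remark}[What is left open]
We do not decide whether $\C^2_\beta$ is monotone on the full lattice $\Z^d$, nor whether the probability that two given sets of vertices are connected is monotone on every graph. For positive association, we obtain failure when $r<r_k(\beta)$. The property holds when $r\ge1-e^{-k\beta}$ (Remark \ref{r.naive}). For $k\ge2$ we do not know what happens in between.
\end{remark}

\subsection{Ideas of the proofs and organization}

A sum of $k$ currents is a union of $k$ loop $O(1)$ models and one Bernoulli percolation. The FK comparison of \cite{CS} says that one loop model becomes monotone when enough Bernoulli edges are added to it. Our observation is that the $k$ loop models can use the \emph{same} Bernoulli edges, because their parameters can be raised one at a time. This proves Theorem \ref{t.threshold}(i) in Section \ref{s.above}, and explains why $r_2$ is only half of the density that turns the double current into a union of two FK models.

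Section \ref{s.below} treats the regime below the threshold. We join two vertices by parallel paths and consider the event that at most one of them is open. This is the planar dual of the event used on the cycle in \cite{CS}. For $k=1$ and edge-dependent couplings, our computation is dual to theirs. Graphs made of parallel paths also appear in the counterexamples of \cite{Kla}. To keep the couplings constant, we attach a graph whose two-point function changes very fast with $\beta$. Inside $\Z^2$, such a graph is supplied by the divergence of the specific heat. The first counterexample of this kind at constant couplings, for the energy field, is due to H\"aggstr\"om \cite{Hag}.

Section \ref{s.lattice} proves Theorem \ref{t.lattice}, with the geodesics of a five-dimensional cube in the role of the parallel paths.

\section{Monotonicity above the threshold}\label{s.above}

We first recall two standard couplings \cite{GJ,LW}. For $x\in(0,1)^E$, the \emph{loop $O(1)$ model} $\ell_x$ gives each even subgraph $\eta\subset E$ a probability proportional to $x_\eta:=\prod_{e\in\eta}x_e$. We write $\ell_x^{\cup k}$ for the union of $k$ independent copies.

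Let $x=\tanh J$. The edges on which a random current is odd have law $\ell_x$. Given these edges, each other edge carries no current with probability $1/\cosh J_e$, independently. Hence
\begin{equation}\label{e.rep}
\C^k_J\cup\ber r=\ell_x^{\cup k}\cup\ber\rho,\qquad\text{where}\quad 1-\rho=\frac{1-r}{\cosh^kJ}.
\end{equation}
Since $1-x=e^{-J}/\cosh J$, we have on each edge
\begin{equation}\label{e.equiv}
r\ge r_k(J)\iff\rho\ge x .
\end{equation}

The measure $\fk_x:=\ell_x\cup\ber x$ gives a configuration $\omega$ a weight equal to $x_\omega(1-x)_{E\setminus\omega}$ times the number of even subgraphs of $\omega$. It is the FK--Ising measure with $p=2x/(1+x)$. Opening an edge doubles the number of even subgraphs if its endpoints were already connected, and leaves this number unchanged otherwise. So, for a configuration $\zeta$ on $E\setminus\{e\}$,
\begin{equation}\label{e.fk}
\fk_x(e\text{ closed}\mid\zeta)=
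\begin{cases}
\dfrac{1-x_e}{1+x_e}&\text{if $\zeta$ connects the endpoints of $e$},\\[2mm]
1-x_e&\text{otherwise.}
\end{cases}
\end{equation}

The next lemma is the case $q=2$, $\tilde q=1$ of the union inequality in \cite[Theorem 1.1]{CS}. Earlier versions appear in \cite{LS,Sev}. We include the short proof from \cite{CS}, which rests on Holley's criterion \cite{Hol}: if $\mu$ and $\nu$ have full support on $\{0,1\}^E$, and $\mu(e\text{ open}\mid\zeta)\le\nu(e\text{ open}\mid\zeta')$ for all $e$ and all $\zeta\le\zeta'$, then $\mu\domi\nu$.

\begin{lemma}\label{l.move}
If $x\le x'$, then $\ell_x\cup\ber{x'}\domi\ell_{x'}\cup\ber{x'}$.
\end{lemma}

\begin{proof}
Define $a\in[0,1)^E$ by $(1-x)(1-a)=1-x'$. The left-hand side is $\mu:=\fk_x\cup\ber a$, and the right-hand side is $\fk_{x'}$. Let $\omega\sim\fk_x$ be the first layer of $\mu$. Then
\[
\mu(e\text{ closed}\mid\zeta)=(1-a_e)\,\mathbb E\big[\fk_x(e\text{ closed}\mid\omega|_{E\setminus\{e\}})\ \big|\ \zeta\big],
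\]
and $\omega|_{E\setminus\{e\}}\le\zeta$ under the conditioning. If $\zeta$ does not connect the endpoints of $e$, neither does $\omega|_{E\setminus\{e\}}$, and by \eqref{e.fk} the expression equals $1-x'_e$. In all cases it is at least
\[
\frac{1-x'_e}{1+x_e}\ge\frac{1-x'_e}{1+x'_e}.
\]
Thus $\mu(e\text{ open}\mid\zeta)\le\fk_{x'}(e\text{ open}\mid\zeta)$. The right-hand side is increasing in $\zeta$, so Holley's criterion applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.threshold}(i)]
Let $(x,\rho)$ and $(x',\rho')$ correspond to $J$ and $J'$ through \eqref{e.rep}. Then $x\le x'$ and $\rho\le\rho'$. By \eqref{e.equiv} we also have $\rho'\ge x'$, so $\ber{\rho'}=\ber{x'}\cup\ber w$ for some $w\in[0,1]^E$. For $0\le i\le k$, set
\[
\mu_i:=\ell_{x'}^{\cup i}\cup\ell_x^{\cup(k-i)}\cup\ber{\rho'} .
\]
For $i<k$, let $\nu_i:=\ell_{x'}^{\cup i}\cup\ell_x^{\cup(k-i-1)}\cup\ber w$. Taking the union with an independent configuration preserves domination, so Lemma \ref{l.move} gives
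\[
\mu_i=(\ell_x\cup\ber{x'})\cup\nu_i\domi(\ell_{x'}\cup\ber{x'})\cup\nu_i=\mu_{i+1}.
\]
Therefore $\C^k_J\cup\ber r\domi\mu_0\domi\dots\domi\mu_k=\C^k_{J'}\cup\ber r$.
\end{proof}

\begin{remark}\label{r.naive}
At $r=1-e^{-kJ}$ one has $1-\rho=(1-x)^k$, so $\C^k_J\cup\ber r$ is a union of $k$ independent FK--Ising models. It is then positively associated by the FKG inequality, and it remains so for larger $r$. At the true threshold $r_k(J)$, when this is nonnegative, the measure is $\fk_x\cup\ell_x^{\cup(k-1)}$.
\end{remark}

\section{Counterexamples below the threshold}\label{s.below}

In this section the couplings are constant, $x=\tanh\beta$, and $\mu:=\ell_x^{\cup k}\cup\ber\rho$ is the measure in \eqref{e.rep}, with $\rho<1$. All the counterexamples come from a single formula.

\subsection{An exact formula}

Let $H$ be a finite graph with two distinct marked vertices $u$ and $v$. By the high-temperature expansion, its two-point function is
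\[
t:=\langle\sigma_u\sigma_v\rangle_{H,\beta}=\frac{\sum_{\eta\subset H,\ \partial\eta=\{u,v\}}x^{|\eta|}}{\sum_{\eta\subset H,\ \partial\eta=\emptyset}x^{|\eta|}} .
\]
Build $G$ by adding to $H$ a family of $n\ge2$ new, internally disjoint paths of length $j$ from $u$ to $v$. We call these paths \emph{branches}, and say that a branch is open if all of its edges are open. Consider the decreasing event
\[
D:=\{\text{at most one branch is open}\},
\]
and put
\[
y:=x^j,\qquad s:=\rho^j,\qquad Z_i:=\tfrac{1+t}2(1+y)^i+\tfrac{1-t}2(1-y)^i .
\]

\begin{lemma}\label{l.formula}
We have $\mu(D)=h(t,y,s)$, where
\[
h(t,y,s):=(1-s)^{n-1}\,\frac{n(1+ty)^k-(n-1)(1-s)}{Z_n^k}.
\]
\end{lemma}

\begin{proof}
An even subgraph of $G$ contains each branch entirely or not at all. Its restriction to $H$ has no sources if it contains an even number of branches, and has sources $\{u,v\}$ otherwise. Hence, up to a factor depending only on $H$ and $x$, the even subgraphs that avoid $n-i$ given branches have total weight
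\[
\sum_{m\text{ even}}\binom im y^m+t\sum_{m\text{ odd}}\binom im y^m=Z_i .
\]
A branch fails to be open exactly when none of the $k$ even subgraphs contains it and the Bernoulli layer does not contain all of its edges. So the probability that none of $n-i$ given branches is open equals
\begin{equation}\label{e.f}
f_i:=(1-s)^{n-i}(Z_i/Z_n)^k .
\end{equation}
Finally, $\mu(D)=f_0+n(f_1-f_0)$, while $Z_0=1$ and $Z_1=1+ty$.
\end{proof}

The function $h$ is positive and smooth for $t\in[0,1]$, $y\in(0,1)$ and $s\in[0,1)$. If $\mu$ were monotone in the couplings of $H$, then $h$ would be nonincreasing in $t$.

\begin{lemma}\label{l.sign}\
\begin{enumerate}[(i)]
\item If $s<y$ and $n\ge(1-s)/(y-s)$, then $\partial_th(0,y,s)>0$.
\item For the double current, that is $k=2$ and $s=y^2$, and for $n=3$,
\begin{equation}\label{e.three}
\partial_th(t,y,y^2)=\frac{4y^2(1-y^2)^3\,(y-3t)}{Z_3^3}.
\end{equation}
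\end{enumerate}
\end{lemma}

\begin{proof}
At $t=0$,
\[
\frac1k\,\partial_t\log h=\frac{ny}{1+(n-1)s}-\frac{(1+y)^n-(1-y)^n}{(1+y)^n+(1-y)^n}.
\]
Under the assumption of (i), the first fraction is at least $1$. The second is always smaller than $1$.

For (ii), note that $k=2$ and $r=0$ give $\rho=x^2$, whence $s=y^2$. With $n=3$ we have $h=(1-y^2)^2P/Z_3^2$, where
\[
P=1+2y^2+6ty+3t^2y^2,\qquad Z_3=1+3y^2+t(3y+y^3).
\]
Expanding gives $Z_3\,\partial_tP-2P\,\partial_tZ_3=4y^2(1-y^2)(y-3t)$.
\end{proof}

\begin{remark}[Signed Bernoulli measures]
For $k=1$, formula \eqref{e.f} expresses the law of the branches as a convex combination of two product measures. A branch is closed with ``probability'' $(1-s)/(1+y)$ under the first and $(1-s)/(1-y)$ under the second. The second is a signed measure exactly when $s<y$. This is the planar dual of the decomposition of the energy field on a cycle in \cite{CS}, and it is what suggested the event $D$.
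\end{remark}

\subsection{End of the proof of Theorem \ref{t.threshold}}

\begin{proof}[Proof of Theorem \ref{t.threshold}(ii)]
By \eqref{e.equiv}, the assumption $r<r_k(\beta)$ means that $\rho<x$. Take $j=2$, so that $s<y$, and fix $n\ge2$ as in Lemma \ref{l.sign}(i). In both constructions below, $G$ is a union of internally disjoint paths from $u$ to $v$, each of length at least $2$. It is therefore simple and planar.

\emph{Monotonicity.} Let $H$ consist of $M_L:=\lfloor x^{-L}L^{-1/2}\rfloor$ internally disjoint paths of length $L$ from $u$ to $v$. At inverse temperature $b$, its two-point function is
\[
t_L(b)=\tanh\big(M_L\operatorname{artanh}(\tanh^Lb)\big).
\]
As $L\to\infty$, we have $t_L(\beta)\to0$, while
\[
t_L'(\beta)=\big(1-t_L(\beta)^2\big)\,\frac{M_L\,L\,x^{L-1}(1-x^2)}{1-x^{2L}}\sim\frac{1-x^2}{x}\sqrt L .
\]
The parameters $y$ and $s$ are smooth functions of $b$ that do not depend on $L$. By Lemma \ref{l.formula} and the chain rule,
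\[
\frac{d}{db}\Big|_{b=\beta}(\C^k_b\cup\ber r)(D)=\partial_th\big(t_L(\beta),y,s\big)\,t_L'(\beta)+O(1).
\]
By Lemma \ref{l.sign}(i), this tends to $+\infty$. For large $L$, the increasing event $A=D^c$ has the required property.

\emph{Positive association.} Now let $H$ be a single path of length $L$, so that $t=x^L$. Let $B$ be the increasing event that all edges of $H$ are open. The event $B^c$ says that no even subgraph contains $H$ and that the Bernoulli layer does not contain all of $H$. Conditionally on it, the even subgraphs are independent loop models on the branches alone, and the Bernoulli layer on the branches is unaffected. Hence
\begin{equation}\label{e.cond}
\mu(D\mid B^c)=h(0,y,s),\qquad \mu(D)=h(x^L,y,s).
\end{equation}
For large $L$, Lemma \ref{l.sign}(i) shows that the first number is strictly smaller than the second. So $D$ and $B^c$ have negative covariance, and so do the increasing events $D^c$ and $B$.
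\end{proof}

\subsection{Counterexamples inside the square lattice}

We now take $k=2$, $r=0$, $n=3$ and $j=8$. Three branches of length $8$ from $u=(0,0)$ to $v=(4,0)$ fit in $[0,4]\times[-2,2]$. One is the path
\[
(0,0),(1,0),(1,1),(2,1),(2,0),(2,-1),(3,-1),(3,0),(4,0),
\]
and the other two follow the upper and lower halves of the boundary of this rectangle. Call their union $\Theta$.

\begin{proof}[Proof of Theorem \ref{t.double}(iii)]
For $m\ge3$, let $H$ be the path that goes in straight segments through
\[
(0,0),\ (-1,0),\ (-1,m),\ (5,m),\ (5,0),\ (4,0).
\]
It meets $\Theta$ only at $u$ and $v$, and has length $L=2m+8$. Choose $m$ so that $x^L\le y/3$. By \eqref{e.three}, $h(x^L,y,y^2)>h(0,y,y^2)$. We conclude from \eqref{e.cond} as before.
\end{proof}

For monotonicity we use one external result. Let $g_N$ be the correlation across the edge $\{(0,0),(1,0)\}$ in the Ising model on $[-N,N]^2$, with free boundary conditions and coupling $K$. The functions $g_N$ are nondecreasing in $K$, and they converge pointwise to half the derivative of the pressure. By Onsager's solution \cite{Ons}, the derivative of this limit diverges logarithmically at the critical point $\tanh K=\sqrt2-1$. In particular, the limit is not Lipschitz in any neighbourhood of that point.

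\begin{proof}[Proof of Theorem \ref{t.double}(ii)]
Let $\Gamma_N$ consist of the edges of $\Z^2$ in $[-40N,40N]^2$ that lie on a horizontal or vertical line through a point of $40\Z^2$. This is a square grid in which each edge has been subdivided into $40$ edges. Its effective coupling $K$ satisfies $\tanh K=w:=x^{40}$.

Translate $\Theta$ so that $u=(2,37)$ and $v=(6,37)$. It then lies in the interior of the face $[0,40]^2$. Join $u$ to $a=(1,0)$ by two straight segments through $(1,37)$, and join $v$ to $b=(39,0)$ by two straight segments through $(39,37)$. These two paths have total length $108$. Let $H$ be their union with $\Gamma_N$. Then $G=H\cup\Theta$ is a subgraph of $\Z^2$.

\begin{claim}\label{c.t}
With $g_N$ evaluated at $\tanh K=x^{40}$, the two-point function of $H$ is
\[
t_N=x^{108}\,\frac{x^{38}-x^{42}+(x^2-x^{78})\,g_N}{1-x^{80}},\qquad\text{and}\qquad t_N\le x^{108}.
\]
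\end{claim}

Assume the claim for the moment. Let $\beta_*$ be given by $\tanh^{40}\beta_*=\sqrt2-1$. At $\beta_*$ we have $x^{100}=(\sqrt2-1)^{5/2}<1/4$. Choose a compact interval $I\subset(0,\infty)$, with $\beta_*$ in its interior, on which $x^{100}\le1/4$. Since $y=x^8$, we have $t_N\le y/4$ on $I$. By \eqref{e.three}, $\partial_th$ is then bounded below by a positive constant, uniformly in $N$ and $\beta\in I$.

The coefficient of $g_N$ in Claim \ref{c.t} is also bounded below by a positive constant on $I$. Thus there are $c,C>0$, independent of $N$, such that
\[
\frac d{d\beta}\C^2_\beta(D)\ge c\,\frac{dg_N}{d\beta}-C\qquad\text{on }I .
\]
If $\C^2_\beta$ were increasing in $\beta$ on all of these graphs, the left-hand side would be nonpositive. The functions $g_N$ would then be uniformly Lipschitz on $I$, and so would their limit. As $\beta\mapsto K$ is smooth with positive derivative, this contradicts Onsager's result.
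\end{proof}

\begin{proof}[Proof of Claim \ref{c.t}]
Two-point functions multiply in series, and two networks in parallel with two-point functions $t_1,t_2$ have two-point function $(t_1+t_2)/(1+t_1t_2)$. In particular $t_N=x^{108}\langle\sigma_a\sigma_b\rangle_{\Gamma_N}\le x^{108}$.

Let $\kappa$ be the correlation between $(0,0)$ and $(40,0)$ in $\Gamma_N$ after the segment joining them has been removed. Then
\[
g_N=\frac{w+\kappa}{1+w\kappa},\qquad \langle\sigma_a\sigma_b\rangle_{\Gamma_N}=\frac{x^{38}+x^2\kappa}{1+w\kappa}.
\]
Eliminating $\kappa$ gives the formula.
\end{proof}

\section{Negative correlations on \texorpdfstring{$\Z^d$}{Zd}}\label{s.lattice}

We prove Theorem \ref{t.lattice} by computing three probabilities to leading order in $\beta$. In this section $\C^2_\beta$ is the infinite-volume measure.

\subsection{The leading order of a local event}

For a finitely supported current $\mathbf m$ on $\Z^d$, write $|\mathbf m|=\sum_e\mathbf m_e$ and $\mathbf m!=\prod_e\mathbf m_e!$. View $\mathbf m$ as a multigraph with $\mathbf m_e$ copies of each edge $e$. Let $V(\mathbf m)$ be its set of non-isolated vertices and $\kappa(\mathbf m)$ its number of components. It has $2^{|\mathbf m|-|V(\mathbf m)|+\kappa(\mathbf m)}$ even sub-multigraphs. Hence, if $\partial\mathbf m=\emptyset$,
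\begin{equation}\label{e.W}
\sum_{\substack{\mathbf n_1+\mathbf n_2=\mathbf m\\ \partial\mathbf n_1=\partial\mathbf n_2=\emptyset}}\frac1{\mathbf n_1!\,\mathbf n_2!}=W(\mathbf m),\qquad\text{where}\quad W(\mathbf m):=\frac{2^{|\mathbf m|-|V(\mathbf m)|+\kappa(\mathbf m)}}{\mathbf m!}.
\end{equation}
We use the same definition of $W$ for currents with sources.

\begin{lemma}\label{l.leading}
Let $A$ be a nonempty event depending on a finite set $F$ of edges. Among the finitely supported sourceless currents whose support belongs to $A$, let $\mathcal M(A)$ be the set of those that minimize $|\mathbf m|$, and let $i_0$ be the minimum. Then, as $\beta\to0$,
\[
\C^2_\beta(A)=\beta^{i_0}\sum_{\mathbf m\in\mathcal M(A)}W(\mathbf m)+O(\beta^{i_0+1}).
\]
\end{lemma}

\begin{proof}
We work in a large box $\Lambda$, with estimates that are uniform in $\Lambda$. Let $U$ be the set of endpoints of $F$. The event $A$ is determined by the restriction of $\mathbf n_1+\mathbf n_2$ to the clusters that meet $U$.

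Let $\mathbf m$ be a sourceless current on $\Lambda$ all of whose components meet $U$, and put $S=U\cup V(\mathbf m)$. By \eqref{e.W}, the restriction equals $\mathbf m$ with probability
\[
\beta^{|\mathbf m|}\,W(\mathbf m)\,\big(\mathcal Z_{\Lambda\setminus S}/\mathcal Z_\Lambda\big)^2 .
\]
Here $\mathcal Z_\Lambda$ is the total weight of the sourceless currents on $\Lambda$, which equals the average of $\exp(\beta\sum_{\{z,z'\}}\sigma_z\sigma_{z'})$ over all spin configurations. The two descriptions give $e^{-2d\beta|S|}\le\mathcal Z_{\Lambda\setminus S}/\mathcal Z_\Lambda\le1$.

Once the vertices of $U$ are identified, $\mathbf m$ has an Eulerian circuit. So there are at most $(2d|U|)^i$ such currents with $|\mathbf m|=i$. Since $W(\mathbf m)\le2^{|\mathbf m|}$, the terms with $|\mathbf m|>i_0$ sum to $O(\beta^{i_0+1})$. Finally, every component of a current in $\mathcal M(A)$ meets $U$, by minimality.
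\end{proof}

\subsection{Proof of Theorem \ref{t.lattice}}

Let $u=0$ and $v=\mathbf e_1+\dots+\mathbf e_5$. The geodesics from $u$ to $v$ have length $5$ and lie in the unit cube $Q$ spanned by $\mathbf e_1,\dots,\mathbf e_5$. There are $N=120$ of them, one for each ordering of the five steps. We orient them from $u$ to $v$, and identify paths with their indicator currents.

Fix a self-avoiding path $\pi$ from $u$ to $v$ whose interior vertices are not in $Q$. For instance, take the steps
\[
-\mathbf e_1,\ \mathbf e_2,\ \mathbf e_3,\ \mathbf e_4,\ \mathbf e_5,\ \mathbf e_2,\ \mathbf e_1,\ \mathbf e_1,\ -\mathbf e_2 .
\]
Consider the increasing events
\[
A:=\{\text{two edge-disjoint geodesics from $u$ to $v$ are open}\},\qquad B:=\{\pi\text{ is open}\}.
\]
We will use the following fact: a current with sources $\{u,v\}$ has size at least $5$, with equality only if it is a geodesic.

Let $\mathbf m$ be a sum of $i$ geodesics. For $z\in V(\mathbf m)\setminus\{v\}$, let $d_z$ be the number of these geodesics that leave $z$. This number depends only on $\mathbf m$. Since $\mathbf m$ is connected,
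\begin{equation}\label{e.flow}
W(\mathbf m)=\frac{\prod_z2^{d_z-1}}{\mathbf m!}.
\end{equation}
On the other hand, the number of ordered $i$-tuples of geodesics with sum $\mathbf m$ is
\begin{equation}\label{e.tuples}
T(\mathbf m)=\frac{\prod_zd_z!}{\mathbf m!},
\end{equation}
because at each $z$ the $d_z$ labelled paths are distributed among the outgoing edges with prescribed multiplicities. We have $2^{d-1}=d!$ for $d\le2$, while $2^{d-1}=\frac23\,d!$ for $d=3$. This factor $\frac23$ is the source of the negative correlation.

\begin{claim}\label{c.count}
There are $77N$ ordered pairs of edge-disjoint geodesics.
\end{claim}

\begin{proof}
By symmetry we may take the first geodesic to be the one given by the identity permutation. The geodesic given by a permutation $\tau$ shares its $i$-th edge with it if and only if $\tau(i)=i$ and $\tau$ preserves $\{1,\dots,i-1\}$. Let $a_n$ be the number of permutations of $n$ elements with no such $i$. Decomposing according to the first such $i$ gives
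\[
n!=a_n+\sum_{i=1}^na_{i-1}(n-i)! .
\]
Hence $(a_0,\dots,a_5)=(1,0,1,3,14,77)$.
\end{proof}

\emph{The event $B$.} The minimal currents are the $N$ simple cycles $\pi+\gamma$, with $\gamma$ a geodesic. Each has $W=2$. By Lemma \ref{l.leading},
\[
\C^2_\beta(B)=(2N+o(1))\,\beta^{|\pi|+5}.
\]

\emph{The event $A$.} The minimal currents are the sums of two edge-disjoint geodesics. For these, $W=T$ by \eqref{e.flow} and \eqref{e.tuples}, and every pair counted by $T$ is edge-disjoint. By Claim \ref{c.count},
\[
\C^2_\beta(A)=(77N+o(1))\,\beta^{10}.
\]

\emph{The event $A\cap B$.} Take a sourceless current whose support is in $A\cap B$. Subtracting $\pi$ and two edge-disjoint geodesics leaves a current with sources $\{u,v\}$. So the minimal currents are the $\pi+\mathbf m$, where $\mathbf m$ is a sum of three geodesics, two of which are edge-disjoint.

Adding $\pi$ to $\mathbf m$ creates exactly one more independent cycle, and $d_u=3$. Therefore
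\[
W(\pi+\mathbf m)=2W(\mathbf m)\le\tfrac43\,T(\mathbf m).
\]
Moreover $\mathbf m\le2$ on every edge. So no triple counted by $T(\mathbf m)$ consists of three geodesics with the same first edge. This excludes a fraction $1/25$ of the $N^3$ triples, and Lemma \ref{l.leading} gives
\[
\C^2_\beta(A\cap B)\le\Big(\frac43\cdot\frac{24}{25}\,N^3+o(1)\Big)\beta^{|\pi|+15}.
\]

Since $N=120$, the three estimates yield
\[
\limsup_{\beta\to0}\frac{\C^2_\beta(A\cap B)}{\C^2_\beta(A)\,\C^2_\beta(B)}\le\frac{\frac{32}{25}\cdot120}{2\cdot77}=\frac{384}{385}<1 .
\]
Thus $A$ and $B$ are negatively correlated for all sufficiently small $\beta>0$. \qed

\end{document}
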